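# Degraded Broadcast Diamond Channels: Capacity Results When the Destination Does Not Know the State

Claude

*Autonomous unpublished manuscript*

## Abstract

Li, Simeone and Yener found the capacity of the state-dependent degraded broadcast diamond channel when the source knows the state non-causally and the destination knows it too. This paper weakens the second assumption. For the discrete memoryless model, the capacity is characterized when the destination observes only one component of the state, and the other is a uniformly random group element acting on the input of relay 2. The earlier theorem is the case of the trivial group. Next, the Gaussian model with one active link and no state information at the destination is considered. A new sharp entropy inequality shows that quantizing a dirty paper codeword is optimal in the limit of strong interference, in an explicit region that contains all signal-to-noise ratios of at least 6 together with all link rates of at least 2 bits. For every finite interference power, the capacity is also found on an interval of link rates beyond the point where treating interference as noise stops being optimal.

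## I. INTRODUCTION

We study a source that reaches its destination through two relays. A noiseless link of capacity $C_1$ is heard by both relays, and a second one, of capacity $C_2$, is heard by relay 2 alone. The relays transmit over a multiple access channel governed by an i.i.d. state. The source knows the state sequence in advance and the relays do not. This is the state-dependent degraded broadcast diamond channel (SD-DBDC) with non-causal channel state information at the transmitter (CSIT), introduced in [1].

The known capacity theorem [1, Theorem 1] also requires channel state information at the receiver (CSIR). This excludes, for example, a central processor that precodes against interference unknown to the user and feeds its antennas over digital links. Without CSIR, the relay inputs must adapt to the state in a way that the destination cannot undo, and this adaptation consumes link rate. The difficulty is to prove how much it consumes.

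### A. Background and Related Work

With unlimited links, the model is the Gel'fand–Pinsker (GP) channel [2], or Costa's dirty paper channel [3] in the Gaussian case. The strong-interference version of the latter was studied in [4]. With finite links and CSIR, the optimal scheme of [1] bins the relay codebooks, following [5].

Without CSIR, reference [1] gives an upper bound and two schemes, and leaves the capacity open. One scheme is GP coding against a quantized state (GP-QS). The other is quantized GP coding (QGP), which has antecedents in [6], [7]. To our knowledge, QGP has not previously been proved optimal for the Gaussian model at any finite positive link rate. Converses for diamond channels without state appear in [8]. Rate-limited helpers, which describe the state to an encoder that already has the message, are treated in [9].

We now turn to the tools used here. The single-letterization in Section III builds on the conditional entropy bounds of Wyner, Ziv and Witsenhausen [10], [11]. The Gaussian converses differentiate entropy along a path, using de Bruijn's identity [12] and the relations between information and estimation in [13], [14]. They also use a form of the single-crossing property [15]. Bounding an entropy difference through the score and Cauchy–Schwarz follows the spirit of [16], [17], and introducing an artificial observation follows [18]. Other refinements of the entropy power inequality, including versions for dependent summands, are given in [19], [20]. They differ from Lemma 1 below.

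### B. Contributions

- For the discrete memoryless SD-DBDC, we find the capacity for all $(C_1,C_2)$ when a group-valued component of the state is hidden from the destination. This contains [1, Theorem 1], and it shows that the upper bound of [1] without CSIR is not tight in general. See Section III.
- For the Gaussian SD-DBDC with one active link and no CSIR, we determine the strong-interference capacity in an explicit region of parameters. The previous bounds differ there by up to half a bit. See Section IV-B.
- For the same model with any finite interference power, we determine the capacity on an interval of link rates, where it is strictly below the cut-set bound. See Section IV-C.

These results do not give the capacity of every SD-DBDC without CSIR. Section V lists what remains open.

*Notation*: Logarithms are to base 2, except in Appendices B and C, where they are natural. We write $\mathcal C(x)=\frac12\log(1+x)$ and $[x]^+=\max(x,0)$. The binary entropy function is $H_b$, its inverse takes values in $[0,\frac12]$, and $a*b=a(1-b)+b(1-a)$.

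## II. SYSTEM MODEL AND MAIN DEFINITIONS

The second hop is a memoryless channel $p(y|x_1,x_2,s)$. The state $S^n$ is i.i.d. and independent of the message $W$, which is uniform on $[1:2^{nR}]$.

*Definition 1:* A code consists of the following maps.

1. The source maps $(W,S^n)$ to indices $M_k\in[1:2^{nC_k}]$, $k=1,2$.
2. Relay 1 maps $M_1$ to $X_1^n$, and relay 2 maps $(M_1,M_2)$ to $X_2^n$.
3. The destination maps $Y^n$, together with any state information it has, to an estimate of $W$.

The capacity is the supremum of the rates at which the average error probability can be made to vanish.

*Definition 2:* A finite-alphabet SD-DBDC has a *hidden group state* if $S=(F,G)$, where:

- $F$ has an arbitrary distribution and is known to the destination;
- $G$ is independent of $F$, uniform on a finite group $\mathcal G$ acting on $\mathcal X_2$, and unknown to the destination;
- the channel has the form $p(y|x_1,t,f)$, with $t=g\cdot x_2$.

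We write $T=G\cdot X_2$. The orbit of $T$, which is also the orbit of $X_2$, is denoted by $\Theta$, and its size by $|\Theta|$.

Examples are uniform modulo-additive interference and uniform discrete phase rotations, combined with arbitrary fading $F$ known at the receiver.

## III. NON-CAUSAL CSIT AND PARTIAL CSIR

In this section we state the capacity for the model of Definition 2 and evaluate it in an example.

### A. Capacity Result

The hidden state preserves the orbit of $X_2$ but scrambles the position within it. The scheme therefore sends $X_1$ and $\Theta$ as decodable layers, and uses the position within the orbit to quantize a third codeword, which the relays never learn.

*Theorem 1:* The capacity of the SD-DBDC with a hidden group state is

$$
C=\max\min\begin{pmatrix}
C_1+C_2-I(X_1,\Theta;F)-\Delta+I(U;Y|X_1,\Theta,F),\\
C_1-I(X_1;F)+I(U,\Theta;Y|X_1,F),\\
I(U,X_1,\Theta;Y|F)
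\end{pmatrix},\tag{1}
$$

where

$$\Delta=\mathbb E\log|\Theta|-H(T|U,X_1,\Theta,F).\tag{2}$$

The maximum is over $p(f)p(u,x_1,t|f)p(y|x_1,t,f)$ with $|\mathcal U|\le|\mathcal X_2|+1$, subject to

$$C_1\ge I(X_1;F),\qquad C_1+C_2\ge I(X_1,\Theta;F)+\Delta.\tag{3}$$

*Proof:* We outline the scheme here. The details and the converse are in Appendix A. Two parts of the message select binned codewords $x_1^n$ and $\theta^n$ matched to $f^n$, as in [1]. A third part selects $u^n$. The source then spends link rate $\Delta$ to pick an input $x_2^n$, lying in the orbits $\theta^n$, for which $g^n\cdot x_2^n$ is jointly typical with the other sequences. The destination decodes $(x_1^n,\theta^n,u^n)$ but not $x_2^n$. ∎

*Remark 1:* If $\mathcal G$ is trivial, then $F=S$, $\Theta=T=X_2$ and $\Delta=0$, and $U$ drops out. Then (1) and (3) are exactly [1, Theorem 1]. □

### B. A Binary Example

*Corollary 1:* Let $Y=X_1\oplus X_2\oplus S\oplus Z$, with independent $S\sim\text{Bernoulli}(\frac12)$ and $Z\sim\text{Bernoulli}(p)$. Without CSIR,

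$$C=1-H_b(p*d),\qquad d=H_b^{-1}\big([1-C_1-C_2]^+\big).\tag{4}$$

*Proof:* Here $F$ and $\Theta$ are constant, so (3) gives $H(T|U,X_1)\ge H_b(d)$. Mrs. Gerber's lemma [10] then gives $H(Y|U,X_1)\ge H_b(p*d)$, so the third term of (1) is at most (4). Equality holds for constant $X_1$, uniform $U$, and $T$ obtained from $U$ through a binary symmetric channel with crossover probability $d$. ∎

For this channel, the upper bound of [1, Proposition 1] equals $\min\{C_1+C_2,\,1-H_b(p)\}$. It strictly exceeds (4) whenever $0<C_1+C_2<1$ and $0<p<\frac12$.

## IV. NON-CAUSAL CSIT AND NO CSIR: THE GAUSSIAN MODEL

We now consider

$$Y_i=X_{1,i}+X_{2,i}+S_i+Z_i,\qquad \frac1n\sum_{i=1}^n\mathbb E X_{k,i}^2\le P_k,$$

with independent $S_i\sim\mathcal N(0,P_S)$ and $Z_i\sim\mathcal N(0,N_0)$, and no CSIR. The capacity is denoted by $C^{\rm G}$, and we set $\bar C=C_1+C_2>0$.

Throughout this section, one link is active. If $C_2=0$, put $X=X_1+X_2$ and $P=(\sqrt{P_1}+\sqrt{P_2})^2$. If $C_1=0$, the input of relay 1 is deterministic and can be subtracted, so put $X=X_2$ and $P=P_2$. In both cases the model reduces to

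$$Y^n=X^n+S^n+Z^n,\qquad \mathbb E\sum_i X_i^2\le nP,\tag{5}$$

where $X^n$ is a function of an index of rate $\bar C$.

### A. Reference Results

By [1, Proposition 5], with relay 1 silent when $C_1=0$, QGP achieves

$$R_{\rm QGP}(P,\bar C)=\frac12\log\frac{P+N_0}{P2^{-2\bar C}+N_0}\tag{6}$$

for every $P_S$. The Gaussian upper bound of [1] is the cut-set bound $\min\{\bar C,\mathcal C(P/N_0)\}$. It is met by treating interference as noise when $\bar C\le\mathcal C(P/(P_S+N_0))$.

### B. Strong Interference

Define

$$\beta=\frac{N_0}{P+N_0},\qquad \tau=\frac1{2^{2\bar C}-1},\qquad \lambda=\frac{\tau(1-\beta)}{\beta+\tau}.$$

We call $(\beta,\tau)$ *admissible* if there is a $u\in(0,1)$ with

$$(\tau+\beta u)\Big(\frac1{1+\tau}+\frac2{\tau+u}\Big)\le1-u.\tag{7}$$

*Remark 2:* The left side of (7) increases with $\beta$ and with $\tau$. Admissibility is therefore preserved when $P/N_0$ or $\bar C$ grows. It holds in each of these cases:

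- $P/N_0\ge6$ and $\bar C\ge2$, by taking $u=\frac14$;
- $P/N_0\ge200$ and $\bar C\ge\log3$, by taking $u=\frac13$;
- $P>N_0$ and $\bar C$ large enough, since the left side tends to $\beta(u+2)$ as $\tau\to0$, and $\beta<\frac12$. □

The converse rests on the following inequality, which allows arbitrary dependence between the input and the interference.

*Lemma 1:* Let $W$ and $X^n$ take finitely many values, with $\mathbb E\sum_iX_i^2\le nP$. Let $S^n$ be any random vector with finite second moment and finite $h(S^n|W)$. Let $Y^n=S^n+X^n+Z^n$, where $Z^n\sim\mathcal N(0,N_0I)$ is independent of $(W,X^n,S^n)$. If $(\beta,\tau)$ is admissible, then

$$\frac{h(S^n|W)-h(Y^n|W)}n\le R_{\rm QGP}(P,\bar C)+\lambda\Big(\frac{I(X^n;S^n|W)}n-\bar C\Big).\tag{8}$$

*Proof:* See Appendix B. The proof moves from $S^n$ to $Y^n$ in two steps, conditioning on an artificial noisy observation of $X^n$. The first step gains a term that measures how far this observation is from Gaussian. The second step loses a multiple of the same term. Condition (7) ensures that the gain covers the loss. ∎

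*Theorem 2:* If $(\beta,\tau)$ is admissible, then for every $P_S>0$,

$$R_{\rm QGP}(P,\bar C)\le C^{\rm G}\le R_{\rm QGP}(P,\bar C)+\frac12\log\frac{(\sqrt P+\sqrt{P_S})^2+N_0}{P_S}.\tag{9}$$

In particular,

$$\lim_{P_S\to\infty}C^{\rm G}=\inf_{P_S>0}C^{\rm G}=\frac12\log\frac{P+N_0}{P2^{-2\bar C}+N_0}.\tag{10}$$

*Proof:* The lower bound is (6). By Fano's inequality and the independence of $W$ and $S^n$,

$$nR-o(n)\le I(W;Y^n)=\big[h(Y^n)-h(S^n)\big]+\big[h(S^n|W)-h(Y^n|W)\big].\tag{11}$$

The average power of $Y^n$ is at most $(\sqrt P+\sqrt{P_S})^2+N_0$, which bounds the first bracket. For the second, apply Lemma 1 with $I(X^n;S^n|W)\le H(M_1,M_2)\le n\bar C+2$. ∎

The upper bound in (9) also holds when both links are active, with $P=(\sqrt{P_1}+\sqrt{P_2})^2$. The proof is the same.

*Remark 3:* Some lower limit on $\bar C$ is necessary in Theorem 2. Using only a fraction $\alpha<1$ of the block achieves $\alpha R_{\rm QGP}(P/\alpha,\bar C/\alpha)$ for every $P_S$. As $\bar C\to0$, this is asymptotic to $\bar CP/(P+\alpha N_0)$, which exceeds the corresponding value for $\alpha=1$. So (10) is false for small $\bar C$. □

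### C. Finite Interference Power

At lower link rates a different scheme is optimal. The source picks a codeword that is positively correlated with the interference, so that the interference helps the destination to decode it. For a correlation coefficient $r\in(0,1)$, define

$$q=P_S(1-r^2),\qquad g=r\sqrt{P_S/P},\qquad \Sigma=P+P_S+2gP+N_0,$$

$$\mu=\frac{q+N_0-g\Sigma N_0/q}{q+N_0+g\Sigma},\qquad \nu=\frac{\log(1+1/g)}{\log(1+N_0/q)}.$$

*Theorem 3:* If $\mu\ge(1-1/\nu)^2$, then at the link rate $\bar C=\frac12\log\frac{\Sigma}{q+N_0}$ the capacity is

$$C^{\rm G}=\bar C+\tfrac12\log(1-r^2).\tag{12}$$

For all $P,P_S,N_0>0$, this determines $C^{\rm G}$ on a nonempty interval of link rates with left endpoint $\mathcal C(P/(P_S+N_0))$.

*Proof:* For achievability, use GP coding [2] with the auxiliary variable equal to $X$, where $X\sim\mathcal N(0,P)$ is jointly Gaussian with $S$ and has correlation coefficient $r$ with it. The whole codebook has rate just below $I(X;Y)=\bar C$, so the link can carry the codeword index. The message rate approaches $I(X;Y)-I(X;S)$, which is (12). The converse is in Appendix C.

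As $r\to0$, we have $1-\mu=O(r)$ and $\nu=O(\log(1/r))$. Hence the condition holds for all small $r$. Finally, $\bar C$ increases continuously with $r$, starting from $\mathcal C(P/(P_S+N_0))$. ∎

### D. Numerical Results

The table compares the new results with the Gaussian bounds of [1], in bits, for a single relay and $N_0=1$.

| Parameters | Best rate in [1] | Upper bound in [1] | Capacity |
|---|---|---|---|
| $P=15$, $\bar C=2$, $P_S\to\infty$ | 1.523 (QGP) | 2 | 1.523 |
| $P=P_S=1$, $\bar C\approx0.427$ | 0.311 (GP-QS) | 0.427 | 0.380 |

The first row follows from Theorem 2. The second follows from Theorem 3 with $r=\frac14$, for which $\mu\approx0.357$ and $(1-1/\nu)^2\approx0.301$. In that row, both schemes of [1] and its upper bound miss the capacity.

## V. CONCLUSIONS

We have extended the capacity theorem of [1] to channels in which a group-valued part of the state is hidden from the destination. For the Gaussian model with one active link and no CSIR, we have found the capacity in two regimes, with a different optimal scheme in each.

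The capacity of the general discrete memoryless SD-DBDC without CSIR remains open. In the Gaussian model, we have not found the exact capacity when both links are active, or when $P_S$ is finite and the link rate lies beyond the range of Theorem 3. For strong interference, the natural complete statement is that QGP with time sharing is always optimal. We have proved it only in the region (7).

## APPENDIX A: PROOF OF THEOREM 1

Write

$$I_0=I(U,X_1,\Theta;Y|F),\quad I_1=I(U,\Theta;Y|X_1,F),\quad I_2=I(U;Y|X_1,\Theta,F),$$

$$A_1=C_1-I(X_1;F),\qquad A_2=C_1+C_2-I(X_1,\Theta;F)-\Delta.$$

Then $I_0\ge I_1\ge I_2$, and (3) says that $A_1,A_2\ge0$.

**Achievability**: Let $R=\min\{I_0,A_1+I_1,A_2+I_2\}$. Set $R_1=[R-I_1]^+$, $R_3=\min(R,I_2)$ and $R_2=R-R_1-R_3$. These rates are nonnegative and satisfy

$$R_1\le A_1,\qquad R_1+R_2\le A_2,\tag{13}$$

$$R_3\le I_2,\qquad R_2+R_3\le I_1,\qquad R_1+R_2+R_3\le I_0.\tag{14}$$

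Reducing the rates slightly makes (14) strict wherever the rates involved are not all zero. Leaving a small fraction of the block idle makes (13) strict, with two exceptions. If $C_1=0$, then $R_1=0$ and $X_1$ is independent of $F$, so a single codeword $x_1^n$ suffices below. If $C_1+C_2=0$, then $\Delta=0$, so $I_2=0$ and $R=0$.

We use the standard typicality and covering lemmas [21]. The symbol $\delta$ denotes positive quantities that vanish with the typicality parameters.

*Codebook generation*:

1. For each $w_1\in[1:2^{nR_1}]$, draw a bin of $2^{n(I(X_1;F)+\delta)}$ words $x_1^n$ from $p(x_1)$.
2. For each such word and each $w_2\in[1:2^{nR_2}]$, draw a bin of $2^{n(I(\Theta;F|X_1)+\delta)}$ words $\theta^n$ from $p(\theta|x_1)$.
3. For each resulting pair, draw $2^{n(\Delta+\delta)}$ words $x_2^n$, with $x_{2,i}$ uniform on $\theta_i$.
4. For each such pair, each $f^n$ and each $w_3\in[1:2^{nR_3}]$, draw one word $u^n$ from $p(u|x_1,\theta,f)$.

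*Encoding*: The source takes the first $x_1^n$ in bin $w_1$ that is jointly typical with $f^n$. It then takes the first $\theta^n$ in bin $w_2$ that is jointly typical with both. Together with $w_3$, these fix $u^n$. The source then finds an $x_2^n$ for which $t^n=g^n\cdot x_2^n$ is jointly typical with $(u^n,x_1^n,\theta^n,f^n)$.

The index of $x_1^n$ is sent on the common link. The indices of $\theta^n$ and $x_2^n$ use the remaining capacity of the two links. By (13), they fit. The relays transmit $x_1^n$ and $x_2^n$.

*Decoding*: Knowing $f^n$, the destination computes the triple $(x_1^n,\theta^n,u^n)$ assigned to each message, discarding messages for which the selection fails. It outputs the unique message whose triple is jointly typical with $(f^n,y^n)$.

*Analysis of probability of error*: The first two selections succeed with high probability by the covering lemma. For any $g^n$, each candidate $g^n\cdot x_2^n$ is uniform on $\prod_i\theta_i$. It is therefore jointly typical with probability at least $2^{-n(\Delta+\delta)}$, and the third selection also succeeds if the $\delta$ in step 3 is chosen larger. The transmitted triple is then jointly typical with $(f^n,y^n)$ with high probability.

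Given $f^n$, a triple with a wrong $w_1$ is independent of $Y^n$. Each selected word follows its generating law conditioned on typicality, so the triple takes any given typical value with probability at most $2^{-n(H(U,X_1,\Theta|F)-\delta)}$. It thus passes the decoder's test with probability at most $2^{-n(I_0-\delta)}$. Conditioning also on $x_1^n$, and then on $(x_1^n,\theta^n)$, gives the exponents $I_1$ and $I_2$ for messages whose first wrong part is $w_2$ or $w_3$. The union bound and (14) complete the proof.

**Converse**: We omit $o(n)$ terms. Put

$$M=(M_1,M_2),\qquad \Omega=(W,M_1,\Theta^n,F^n),\qquad U_i=(\Omega,T^{i-1}).$$

Let $Q$ be uniform on $[1:n]$, let $U=(U_Q,Q)$, and let $(X_1,\Theta,T,F,Y)$ be the symbols at time $Q$. Their joint law has the required form, and $U$ determines $(X_1,\Theta,F)$.

Given $U_i$, the past outputs $Y^{i-1}$ are independent of $Y_i$. Hence $H(Y^n|\Omega)\ge nH(Y|U)$, and so

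$$I(\Omega;Y^n|F^n)\le nI_0,\quad I(\Omega;Y^n|M_1,F^n)\le nI_1,\quad I(\Omega;Y^n|M_1,\Theta^n,F^n)\le nI_2.$$

Fano's inequality gives $nR\le I(W;Y^n|F^n)$. It follows that $R\le I_0$, and that

$$nR\le I(W;M_1|F^n)+nI_1,\qquad nR\le I(W;M_1,\Theta^n|F^n)+nI_2.\tag{15}$$

Next we bound the rate spent on $G^n$. Given $(M,W,F^n)$, the input $X_2^n$ is fixed. The map $G^n\mapsto T^n$ then carries the uniform law to the uniform law on $\prod_i\Theta_i$. Since $G^n$ is uniform and independent of $(W,F^n)$, data processing for relative entropy gives

$$
\begin{aligned}
I(M;G^n|W,F^n)&\ge\sum_i\mathbb E\log|\Theta_i|-H(T^n|M,W,F^n)\\
&\ge\sum_i\mathbb E\log|\Theta_i|-H(T^n|\Omega)=n\Delta.
\end{aligned}
$$

Because $F^n$ is i.i.d., the link constraints now yield

$$nC_1\ge I(M_1;F^n,W)\ge nI(X_1;F)+I(W;M_1|F^n),$$

$$n(C_1+C_2)\ge I(M;F^n,W,G^n)\ge nI(X_1,\Theta;F)+I(W;M_1,\Theta^n|F^n)+n\Delta.$$

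These prove (3). Combined with (15), they prove $R\le A_1+I_1$ and $R\le A_2+I_2$.

For each $(x_1,\theta,f)$, apply the support lemma [21] to preserve the conditional law of $T$ and the entropies of $T$ and $Y$ given $U$. This gives $|\mathcal U|\le|\mathcal X_2|+1$. Compactness then removes the $o(n)$ terms. ∎

## APPENDIX B: PROOF OF LEMMA 1

We drop the superscript $n$, and write $\langle A,B\rangle=\frac1n\mathbb E[A^{\mathsf T}B]$ and $\|A\|^2=\langle A,A\rangle$. Mean-square errors are also normalized by $n$.

**Preliminaries**: Let $Z_1,Z_2$ be standard Gaussian vectors, independent of each other and of $(W,X,S)$. For $\theta\in\mathbb R$, $t>0$ and $\gamma\ge0$, put

$$A=S+\theta X+\sqrt tZ_1,\qquad \tilde X=\sqrt\gamma X+Z_2,$$

$$K(\theta,t,\gamma)=\tfrac1nh(A|\tilde X,W),\qquad H_0(t)=\tfrac1nh(S+\sqrt tZ_1|X,W),\qquad \phi(\gamma)=\tfrac1nI(X;\tilde X|W).$$

Define the scores $\rho=-\nabla\log p(A|\tilde X,W)$ and $\rho_0=-\nabla\log p(A|X,W)$. Let $\bar X=\mathbb E[X|\tilde X,W]$ and $\hat X=\mathbb E[X|A,\tilde X,W]$, and set

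$$a=\langle X,\rho\rangle,\quad J=\|\rho\|^2,\quad j=\|\rho_0\|^2,\quad E=\|X-\bar X\|^2,\quad M=\|X-\hat X\|^2.$$

The functions $K,H_0,\phi$ are continuous for $t>0$ and $\gamma\ge0$. For $\gamma>0$ they are continuously differentiable, with

$$\partial_\theta K=a,\quad \partial_tK=\tfrac12J,\quad \partial_\gamma K=-\tfrac12(E-M),\quad H_0'=\tfrac12j,\quad \phi'=\tfrac12E.\tag{16}$$

The first two formulas also hold at $\gamma=0$. These are de Bruijn's identity [12], the I-MMSE relation [13], and the gradient formula for linear Gaussian channels [14].

We use the standard properties of scores:

$$\rho=\mathbb E[\rho_0|A,\tilde X,W],\qquad \mathbb E[\rho_0|X,\tilde X,W]=0,\qquad \langle A,\rho\rangle=\langle A,\rho_0\rangle=1.$$

Also, $\langle B,\rho\rangle=t_1J$ if $B$ is an independent Gaussian component of $\sqrt tZ_1$ with variance $t_1$.

Finally,

$$K+\phi\ge\tfrac1nh(A|W)=H_0(t)+\tfrac1nI(X;A|W),$$

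and $H_0(t)\ge H_0(0)$. Mutual information is lower semicontinuous, so for $0\le\lambda\le1$,

$$\liminf_{\theta,t,\gamma\to0}\big[(1-\lambda)(K+\phi)+\lambda H_0(t)\big]\ge\tfrac1n\big[(1-\lambda)h(S|W)+\lambda h(S|X,W)\big]=:\Phi_\lambda.\tag{17}$$

**Normalization**: Replace $X$ by $-X/\sqrt P$, and divide $S$ and $Y$ by $(P+N_0)/\sqrt P$. This leaves (8) unchanged. Now $\|X\|^2\le1$ and

$$\tfrac1nh(Y|W)=K(\beta-1,\beta(1-\beta),0)=:K_Y.$$

Since $1-\lambda=\beta(1+\tau)/(\beta+\tau)$, inequality (8) becomes

$$\Phi_\lambda-K_Y\le\tfrac{1-\lambda}2\log(1+\tau)+\tfrac\lambda2\log\tau-\tfrac12\log(\beta+\tau).\tag{18}$$

Take $u$ from (7), and set

$$\kappa=1-u,\qquad b=\tau+\beta u,\qquad y=\frac b{\tau+u},\qquad \Gamma=\frac\kappa y-1.$$

Then $y>\beta$, and (7) reads

$$b\le(1+\tau)(\kappa-2y).\tag{19}$$

In particular, $\kappa>2y$ and $\Gamma>1$.

**A measure of non-Gaussianity**: For $s=\gamma/(1+\gamma)$, define

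$$D(s)=\tfrac12\log(1+\gamma)-\phi(\gamma).$$

With $p=1-s=1/(1+\gamma)$, formula (16) gives

$$D'(s)=\frac{p-E}{2p^2}.\tag{20}$$

We claim that $D$ is nonnegative, nondecreasing and convex. We have $D(0)=0$ and $D'(0)\ge0$, so it suffices to show that $D'$ is nondecreasing.

Let $\gamma_1<\gamma_2$. The observation at $\gamma_2$ is equivalent to the observation at $\gamma_1$ together with an independent observation $X+Z_3/\sqrt{\gamma_2-\gamma_1}$. Combine the estimate $\bar X$ at $\gamma_1$ with this second observation, using weights $\alpha=p_2/p_1$ and $1-\alpha$. This gives

$$E_2\le\alpha^2E_1+\frac{(1-\alpha)^2}{\gamma_2-\gamma_1}=\alpha^2E_1+p_2-\alpha^2p_1,$$

which by (20) is the claim. Write

$$D_*=D(1-y/\kappa)=\tfrac12\log(\kappa/y)-\phi(\Gamma),\qquad K_*=K(-u,\beta u,\Gamma).$$

**Step 1**: For $0<\xi\le u$, follow the path

$$\theta=-\xi,\qquad t=\beta\xi,\qquad 1+\gamma=\frac{(1-\xi)(\tau+\xi)}{\tau+\beta\xi}.$$

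Put $x=1-\xi$ and $v=\tau+\beta\xi$. Then $\gamma=\xi(1-\tau-\beta-\xi)/v$. This equals $\Gamma>0$ at $\xi=u$, so it is positive on the whole path.

Two inequalities hold at every point. Since $\langle X-\hat X,\rho-\rho_0\rangle=a$ and $\|\rho-\rho_0\|^2=j-J$,

$$\mathcal E_1:=x^2M-2xva+v^2(j-J)=\|x(X-\hat X)-v(\rho-\rho_0)\|^2\ge0.$$

Comparing $\hat X$ with the estimator $(\sqrt\gamma\tilde X+x\rho)/(1+\gamma)$, and using $\langle\tilde X,\rho\rangle=0$, gives

$$\mathcal E_2:=(1+\gamma)-2x(1+\gamma)a+x^2J-(1+\gamma)^2M\ge0.$$

Choose the positive multipliers

$$k=\frac{\tau(1-\beta)}{(1+\tau)v^2},\qquad l=\frac{\beta+\tau}{(1+\tau)x^2}.$$

Direct substitution shows that

$$kxv+lx(1+\gamma)=1,\qquad lx^2-kv^2=\beta,$$

$$kx^2-l(1+\gamma)^2=\frac{\tau(1-\tau-\beta-2\xi)-\beta\xi^2}{v^2}=\frac{d\gamma}{d\xi}.$$

Therefore, by (16),

$$
\begin{aligned}
\frac d{d\xi}(K+\phi)&=-a+\frac\beta2J+\frac12\frac{d\gamma}{d\xi}M\\
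&=\frac{k\mathcal E_1+l\mathcal E_2-kv^2j-l(1+\gamma)}2\\
&\ge-\frac{kv^2j}2-\frac1{2x}+\frac{kv}2.
\end{aligned}
$$

Since $(1-\lambda)kv^2=\lambda\beta$, the term in $j$ cancels when we add $\lambda H_0$:

$$\frac d{d\xi}\big[(1-\lambda)(K+\phi)+\lambda H_0(\beta\xi)\big]\ge-\frac{1-\lambda}{2(1-\xi)}+\frac{\lambda\beta}{2(\tau+\beta\xi)}.$$

Integrate over $(0,u]$, using (17) and $\phi(\Gamma)=\frac12\log(\kappa/y)-D_*$. The result is

$$\Phi_\lambda\le(1-\lambda)\big[K_*-\tfrac12\log y-D_*\big]+\lambda H_0(\beta u)-\tfrac\lambda2\log\frac b\tau.\tag{21}$$

**Step 2**: For $\beta\le z\le y$ and $0\le\gamma\le\kappa/z-1$, now put

$$x=z(1+\gamma),\qquad t_1=\kappa z-z^2(1+\gamma),\qquad \psi(z,\gamma)=K(x-1,\beta u+t_1,\gamma).$$

Then $\psi(y,\Gamma)=K_*$ and $\psi(\beta,0)=K_Y$. By (16),

$$\partial_\gamma\psi=za-\tfrac12z^2J-\tfrac12(E-M)=-\tfrac12\|\hat X-\bar X-z\rho\|^2\le0.\tag{22}$$

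To bound $\partial_z\psi$, suppose that $t_1>0$. Split the noise in $A$ into independent parts $B_1$ and $B_2$, of variances $t_1$ and $\beta u$. Then

$$A=V+(S-X+B_2),\qquad V=xX+B_1.$$

Let $m_0$ and $m_1$ be the minimum mean-square errors in estimating $V$ from $(\tilde X,W)$ and from $(A,\tilde X,W)$, respectively.

We have $\langle V,\rho\rangle=xa+t_1J$. Since $\rho$ is a function of $(A,\tilde X,W)$ with zero mean given $(\tilde X,W)$, Cauchy–Schwarz gives $\langle V,\rho\rangle\le\sqrt{(m_0-m_1)J}$. Hence

$$\partial_z\psi=\frac{\langle V,\rho\rangle}z-\frac\kappa2J\le\frac{m_0-m_1}{2\kappa z^2}.\tag{23}$$

By (20),

$$m_0=x^2E+t_1=\kappa z-2z^2D'(s).\tag{24}$$

The pair $(\tilde X,V)$ is a Gaussian observation of $X$ with signal-to-noise ratio $\gamma+x^2/t_1$. The corresponding value of the argument of $D$ is $s+z/\kappa$. Thus

$$
\begin{aligned}
\tfrac1nh(V|\tilde X,W)&=\tfrac12\log(2\pi et_1)+\phi(\gamma+x^2/t_1)-\phi(\gamma)\\
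&=\tfrac12\log(2\pi e\kappa z)-\eta,
\end{aligned}
$$

where $\eta=D(s+z/\kappa)-D(s)$. Moreover, $h(A|V,\tilde X,W)\ge h(A|V,X,\tilde X,W)=nH_0(\beta u)$, so

$$\tfrac1nI(V;A|\tilde X,W)\le\psi-H_0(\beta u)=:L.$$

The Gaussian maximum-entropy bound on $h(V|A,\tilde X,W)$ now gives $m_1\ge\kappa ze^{-2(L+\eta)}$. With (23) and (24), we obtain

$$\partial_z\psi\le\frac{1-e^{-2(L+\eta)}}{2z}-\frac{D'(s)}\kappa.\tag{25}$$

Follow the curve $\gamma(z)$ defined by $s=cz$, where

$$c=\frac{\kappa-2y}{\kappa y}>0,\qquad c_1=c+\frac1\kappa.$$

On this curve, $s+z/\kappa=c_1z\le c_1y=1-y/\kappa$. So $t_1>0$ and $\gamma(y)<\Gamma$. Since $\gamma(z)$ increases, (22) shows that the total derivative of $\psi$ along the curve also satisfies (25). Define

$$L_0(z)=\tfrac12\log(1+\kappa z/b),\qquad \delta(z)=L-L_0(z),\qquad w(z)=\kappa+b/z.$$

Note that $L_0'=(1-e^{-2L_0})/(2z)$. Bounding the concave function $\zeta\mapsto1-e^{-2\zeta}$ by its tangent at $L_0$ gives

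$$\delta'\le\frac b{z(b+\kappa z)}(\delta+\eta)-\frac{D'(cz)}\kappa.$$

Using $w\ge b/z$, $D'\ge0$ and the convexity of $D$, we get

$$(w\delta)'\le\frac b{z^2}\Big[\eta-\frac z\kappa D'(cz)\Big]\le\frac b{\kappa z}\big[D'(c_1z)-D'(cz)\big].$$

Integration over $[\beta,y]$ yields

$$
\begin{aligned}
w(y)\delta(y)-w(\beta)\delta(\beta)&\le\frac b\kappa\left[\int_{cy}^{c_1y}\frac{D'(s)}s\,ds-\int_{c\beta}^{c_1\beta}\frac{D'(s)}s\,ds\right]\\
&\le\frac{bD_*}{\kappa cy}=\frac{bD_*}{\kappa-2y}\le(1+\tau)D_*,
\end{aligned}
$$

where the last step is (19).

Now $w(y)=1+\tau$ and $w(\beta)=(\beta+\tau)/\beta$, and their ratio is $1-\lambda$. By (22), $K_*\le\psi(y,\gamma(y))$ and $\psi(\beta,\gamma(\beta))\le K_Y$. Dividing by $w(\beta)$ therefore gives

$$(1-\lambda)K_*+\lambda H_0(\beta u)-K_Y\le\tfrac{1-\lambda}2\log\frac{(1+\tau)y}b-\tfrac12\log\frac{\beta+\tau}b+(1-\lambda)D_*.\tag{26}$$

Add (21) and (26). The terms in $K_*$, $H_0(\beta u)$, $D_*$, $\log y$ and $\log b$ cancel, and what remains is (18). ∎

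## APPENDIX C: PROOF OF THE CONVERSE OF THEOREM 3

We use the preliminaries of Appendix B with $\gamma=0$ and the unnormalized variables of (5). We omit $o(n)$ terms. We have $0\le\mu<1$, and the hypothesis can be written as

$$(1-\mu)\nu^2\le2\nu-1.\tag{27}$$

In particular, $\nu>\frac12$.

The link constraint gives $n\bar C\ge H(X)\ge I(W;X)+I(X;S|W)$. Hence

$$
\begin{aligned}
nR&\le I(W;X)+I(W;Y|X)\\
&\le n\bar C-h(S)+h(Y|X)+h(S|X,W)-h(Y|X,W).
\end{aligned}
$$

Combine this bound, with weight $\mu$, and (11), with weight $1-\mu$:

$$R\le\mu\bar C+\frac{(1-\mu)h(Y)+\mu h(Y|X)-h(S)}n+\Phi_\mu-\Psi(N_0).\tag{28}$$

Here

$$\Psi(t)=(1-\mu)K(\theta(t),t,0)+\mu H_0(t),$$

for any path with $\theta(0)=0$ and $\theta(N_0)=1$. We choose

$$v=q+t,\qquad x=g(v/q)^\nu,\qquad \theta=x-g.$$

The definition of $\nu$ gives $\theta(N_0)=1$, and we have $\theta'=\nu x/v$.

Let

$$m=\|S-gX\|^2,\qquad d=\rho_0-\rho,\qquad e=A-xX-v\rho_0.$$

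Since $A-xX=S-gX+\sqrt tZ_1$, the score identities give

$$\|d\|^2=j-J,\qquad xa=\langle e,d\rangle+v\|d\|^2,\qquad \|e\|^2=m+t-2v+v^2j.$$

By (16), completing the square, and (27),

$$
\begin{aligned}
\Psi'&=(1-\mu)\Big[\frac\nu v\langle e,d\rangle+\big(\nu-\tfrac12\big)\|d\|^2\Big]+\frac j2\\
&\ge-\frac{(1-\mu)\nu^2}{2(2\nu-1)v^2}\|e\|^2+\frac j2\\
&\ge-\frac{\|e\|^2}{2v^2}+\frac j2=\frac1{2v}-\frac{m-q}{2v^2}.
\end{aligned}
$$

Integrating and using (17), we obtain

$$\Phi_\mu-\Psi(N_0)\le\frac12\log\frac q{q+N_0}+\frac{(m-q)N_0}{2q(q+N_0)}.\tag{29}$$

The maximum-entropy bound and the concavity of the logarithm give

$$\frac{h(Y)}n\le\frac12\log(2\pi e\Sigma)+\frac{\|Y\|^2-\Sigma}{2\Sigma},$$

$$\frac{h(Y|X)}n\le\frac12\log\big(2\pi e(q+N_0)\big)+\frac{m-q}{2(q+N_0)}.$$

Put $\epsilon_1=\langle X,S\rangle-gP$ and $\epsilon_2=\|X\|^2-P\le0$. Then

$$\|Y\|^2-\Sigma=2\epsilon_1+\epsilon_2,\qquad m-q=-2g\epsilon_1+g^2\epsilon_2.$$

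Substitute these bounds and (29) into (28). The coefficient of $\epsilon_1$ is

$$\frac{1-\mu}\Sigma-\frac{g(\mu+N_0/q)}{q+N_0},$$

which is zero by the definition of $\mu$. The coefficient of $\epsilon_2$ is positive, so that term can be dropped. We are left with

$$R\le\mu\bar C+\frac{1-\mu}2\log\frac\Sigma{q+N_0}+\frac12\log\frac q{P_S}=\bar C+\frac12\log(1-r^2).$$

This completes the proof. ∎
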